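\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{{\bf r}}
\newcommand{\vm}{\vec m}
\newcommand{\vv}{\vec v}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Ferromagnetic Fermi gas in a harmonic trap: Exact ground states and the limits of the hedgehog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trapped Fermi gas which turns ferromagnetic at zero net magnetization must form a spin texture, and comparisons of trial states have singled out the hedgehog. We study the gradient energy functional of LeBlanc {\it et al.} without restricting the form of the texture. For large atom numbers, we prove that the ground state in a sufficiently elongated trap is a coreless coplanar twist, unique up to spin rotations. We also prove that a centered hedgehog, however it is distorted, cannot be the ground state unless the ratio of trap frequencies obeys $4/9<\omega_\perp/\omega_z\le 9\pi^2/35\approx 2.54$. This window holds at every interaction strength beyond the transition and for a broad class of equations of state. In an isotropic trap, we show that the `in-out' state is never metastable: it is either unstable or the exact ground state. Close to the transition we find a range of interactions in which the ground state is noncoplanar and lies strictly below both the in-out state and the hedgehog.
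\end{abstract}
\maketitle

\section{Introduction}

Repulsive two-component Fermi gases offer a direct test of Stoner's picture of itinerant ferromagnetism. An early experiment reported indirect signatures of the transition \cite{jo}, but pair formation was later found to compete strongly with it \cite{pekker,sanner}. A later experiment, starting from separated spin domains, found evidence for a metastable ferromagnetic state \cite{valtolina}. Since the total spin of the gas is conserved, an initially unpolarized cloud can order only by forming a texture with no net moment. It is natural to ask which texture has the lowest energy.

This question has so far been addressed by comparing candidates. Berdnikov, Coleman and Simon \cite{berdnikov} compared a hedgehog, a spherical domain wall and a radial twist within a Landau theory. They found that the domain wall is favored in small clouds and the hedgehog in large ones, with a skyrmion replacing the hedgehog in two dimensions. LeBlanc, Thywissen, Burkov and Paramekanti \cite{leblanc} derived an energy functional for the harmonically trapped gas. They found numerically that the hedgehog lies below the `in-out' domain wall in an isotropic trap, and they computed how it distorts in a cigar-shaped trap. Subsequent Hartree-Fock \cite{dong} and density functional \cite{trappe} studies went beyond the local density approximation (LDA) for the separation of the two species. In elongated Bose condensates, spin patterns along the axis have been found to arise from spin-conserving dynamics \cite{saito} and from dipolar forces \cite{huhtamaki}.

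Rigorous results are available for a related problem, in which the magnetization is pinned at the surface of a uniform ball. For radial pinning the hedgehog is the true minimizer, both for unit vector fields \cite{bcl} and, as Ignat and Nguyen have recently shown, in Ginzburg-Landau theory \cite{ignat26}. These theorems do not cover a trapped gas, which has a free surface, nonuniform coefficients and a constraint on the total moment.

In this paper we minimize the functional of Ref.~\cite{leblanc} over all textures. We begin with an exact test for the ground state, and then derive the reduced functional which applies at large atom number. For the isotropic trap, we show that the ground state does not pass directly from the in-out state to the hedgehog, since a third state intervenes. For anisotropic traps, we give explicit aspect ratios beyond which every centered hedgehog is undercut by a coreless texture. The ratio $\omega_\perp/\omega_z\approx2.8$ considered in Ref.~\cite{leblanc} is in this range. Finally, we determine the exact ground state of a sufficiently elongated cloud.

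\section{Energy functional and a test for the ground state}

\subsection{Dimensionless energy functional}

We use the coordinates of Ref.~\cite{leblanc}, in which the trap potential is isotropic. Up to a constant factor, the magnetic energy and the constraint are
\begin{gather}
F[\vm]=\int d^3\br\left[\epsilon^2 n\,|\nabla\vm|_\alpha^2+U(r,|\vm|^2)\right],\label{eq:F}\\
\int d^3\br\; n\,\vm=0 .\label{eq:con}
\end{gather}
Here $\epsilon^2=1/[144(3N)^{2/3}]$ for $N$ atoms, and $|\nabla\vm|^2_\alpha=\sum_i\alpha_i|\partial_i\vm|^2$, with $\alpha_i=(\omega_i/\Omega)^2$ and $\Omega$ the geometric mean of the trap frequencies. The potential is $U(r,s)=A_2s+A_4s^2+A_6s^3$, where
\be
A_4=\frac{n^{5/3}}{2^{2/3}\,81},\quad A_2=27A_4-\frac{\lambda n^2}{3\pi},\quad A_6=\frac{7A_4}{27},
\ee
and $\lambda$ is the dimensionless interaction strength. For an axially symmetric trap we write $\kappa=\omega_\perp/\omega_z=(\alpha_\perp/\alpha_z)^{1/2}$ and $\rho=(x^2+y^2)^{1/2}$. Integrals with no measure shown are over $d^3\br$, angular brackets denote averages over a sphere, and $c,C$ are positive constants which may change from line to line.

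As in Ref.~\cite{leblanc}, $n(r)$ is the LDA density. It is a continuous, piecewise smooth function of the local chemical potential $\mu={\rm const}-r^2$, with finite positive slope wherever $n>0$. To check this on the partially polarized branch, choose units in which $n_\uparrow^{2/3}+n_\downarrow=n_\downarrow^{2/3}+n_\uparrow=\mu$. Then $n=3t^2-2t^3$ and $\mu=t+t^2-t^3$, where $t=n_\uparrow^{1/3}+n_\downarrow^{1/3}\in[1,4/3]$, so that $dn/d\mu=6t/(1+3t)$.

For $\lambda>\lambda_c\approx1.84$, the coefficient $A_2$ is negative in a ball $r<R$, which shrinks to a point as $\lambda\to\lambda_c$. The magnetization $m_0(r)$ which minimizes $U$ vanishes outside this ball. Inside, it obeys
\be
\frac{2}{27}m_0^2+\frac{7}{243}m_0^4=\left(\frac{n}{n_c}\right)^{1/3}-1,
\ee
with $n_c=\pi^3/4\lambda^3$. We define the moment density and the stiffness by
\be
M=nm_0,\qquad w=nm_0^2 .
\ee
They have two properties that we will need.

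(P1) $M$ and $w/M$ are nonincreasing in $r$.

(P2) $M$ is bounded, $w$ has a bounded gradient, and $c(R-r)\le w\le C(R-r)$ for $r\le R$.

\noindent As $\lambda\to\lambda_c$, with lengths in units of $R$, they take the form
\be
w\propto 1-r^2,\qquad M\propto(1-r^2)^{1/2},\label{eq:thr}
\ee
with relative errors that tend to zero uniformly.

\subsection{Coplanar states}
\label{sec:test}

The potential is strictly convex in $s$. Writing $U'=\partial U/\partial s$,
\begin{align}
B(s,s_0)&\equiv U(s)-U(s_0)-U'(s_0)(s-s_0)\nonumber\\
&\ge A_4(s-s_0)^2 .\label{eq:B}
\end{align}
Ignat {\it et al.} \cite{insz} used such convexity to show that, for pinned boundary values, a stable state confined to a plane in spin space is a global minimizer. Their argument adapts to the constraint (\ref{eq:con}) as follows.

A stationary state obeys $L\vm=n\vec h$, where $\vec h$ is a constant Lagrange multiplier and
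\be
L=-\epsilon^2\sum_i\alpha_i\partial_i\,n\,\partial_i+U'(r,|\vm|^2).
\ee
Let $Q[g]=\int gLg$ be the associated quadratic form. The constraint gives $\sum_jQ[m_j]=0$, so that for any other texture $\vec u$,
\be
F[\vec u]-F[\vm]=\sum_jQ[u_j]+\int B(|\vec u|^2,|\vm|^2).\label{eq:id}
\ee
Suppose that $Q[g]\ge0$ whenever $\int ng=0$. Then $\vm$ is a ground state, and every ground state has the same magnitude $|\vm(\br)|$.

Now let $\vm$ be coplanar, that is, everywhere perpendicular to a fixed unit vector $\hat e$. This includes all collinear states. If $\int ng=0$, the perturbation $\vm+tg\hat e$ is allowed and changes the energy by $t^2Q[g]+O(t^4)$. Local stability therefore implies the condition just stated. We conclude that, in any trap and for any $N$, {\it a coplanar local minimum is a ground state, and all ground states then share its magnitude.}

\section{Large atom numbers: Reduced energy functional}
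\label{sec:large}

At fixed $\lambda>\lambda_c$ and large $N$, only the direction $\vv$ of the magnetization remains free. Its energy is
\be
\cE[\vv]=\int w\,|\nabla\vv|^2_\alpha,\quad |\vv|=1,\quad\int M\vv=0.\label{eq:E}
\ee
More precisely, let $f$ be the scalar profile which minimizes $F$ without the constraint. We will show that
\be
\min F=F[f]+\epsilon^2\left[\min\cE+o(1)\right],\label{eq:gamma}
\ee
and that ground states converge, along subsequences, to $m_0\vv$ with $\vv$ a minimizer of $\cE$.

For small $\epsilon$ we have $0<f\le\max m_0$. By Eq.~(\ref{eq:id}) this profile is unique, so it has the symmetries of the trap. Since $F[f]\to\int U(r,m_0^2)$, Eq.~(\ref{eq:B}) gives $\int A_4(f^2-m_0^2)^2\to0$. Moreover, $f$ is bounded below on compact subsets of $r<R$, uniformly in $\epsilon$. This is because a fixed small multiple of the lowest Dirichlet mode of a slightly smaller ball is a subsolution of the equation for $f$. Setting $\vm=f\vv$, as in Ref.~\cite{lassoued}, and using that equation, we get
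\be
F[\vm]-F[f]=\epsilon^2\!\int nf^2|\nabla\vv|_\alpha^2+\int B(|\vm|^2,f^2).\label{eq:LM}
\ee

For the lower bound, take a sequence of textures for which the left side is $O(\epsilon^2)$. The last term forces $\int n\,||\vm|-m_0|\to0$, and the first bounds $\nabla\vv$ in $L^2$ on compact subsets of $r<R$. A subsequence thus converges to a unit field with $\int M\vv=0$. By lower semicontinuity, $\cE[\vv]\le\liminf\epsilon^{-2}(F[\vm]-F[f])$. If the textures are odd under inversion, or depend only on $r$ in an isotropic trap, the limit has the same property. The lower bound therefore also holds within each of these classes.

For the upper bound, take an allowed $\vv$ and $t<1$. The field $\vv(t\br)$ has energy at most $\cE[\vv]/t$, since $w$ is nonincreasing. Its gradient is square integrable up to $r=R$, and a radial reflection extends it as a unit field to the whole cloud. The moment $\int nf\vv(t\br)$ tends to zero as $\epsilon\to0$ and $t\to1$. We cancel it by the replacement $\vv\to(\vv+\vec a)/|\vv+\vec a|$ with a small constant $\vec a$. This is possible because the Jacobian $\int M(\delta_{ij}-v_iv_j)$ is invertible, a unit field of finite energy and zero moment being noncollinear. The energy changes by a factor $1+O(|\vec a|)$, and Eq.~(\ref{eq:LM}) then yields Eq.~(\ref{eq:gamma}).

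We will measure energies against that of the hedgehog $\vv=\hat r$ in the isotropic trap,
\be
\cE_0=8\pi\int_0^R w\,dr .
\ee

\section{Energetics of spin textures}

\subsection{Isotropic trap: Hedgehog and in-out states}
\label{sec:iso}

Let $E_H$ be the minimum of $F$ over hedgehogs $g(r)\hat r$. Let $E_S$ be its minimum over in-out states, by which we mean all allowed textures $\vec b(r)$ that depend only on the radius. These include the domain wall of Ref.~\cite{leblanc} and the radial twist of Ref.~\cite{berdnikov}. A stationary in-out state is coplanar, since its components perpendicular to $\vec h$ are regular solutions of one homogeneous radial equation and are thus proportional. The following three statements hold for every $N$ and $\lambda$.

(i) {\it If $\langle\vm\rangle=0$ on every sphere, then $F[\vm]\ge E_H$.} Set $g^2=\langle|\vm|^2\rangle$. The Schwarz inequality gives $\langle|\partial_r\vm|^2\rangle\ge g'^2$. The angular gradient contributes at least $2g^2/r^2$, because there is no $l=0$ component. Convexity gives $\langle U\rangle\ge U(r,g^2)$. Hence $F[\vm]\ge F[g\hat r]$.

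(ii) {\it A coplanar local minimum is an in-out state, and it is a ground state.} By Sec.~\ref{sec:test}, it and all its spatial rotations are ground states with a common magnitude. Thus $|\vm|$ and $L$ are spherically symmetric. The parts of $\vm$ with $l\ge1$ are zero modes of $L$. Since $Q\ge0$ in the $l=1$ channel, there are none with $l\ge2$. We are left with $\vm=\vec b(r)+g(r){\sf A}\hat r$ for a constant matrix ${\sf A}$. Isotropy of $|\vm|$ requires ${\sf A}^T{\sf A}$ to be a multiple of the identity, while coplanarity makes ${\sf A}$ singular. Hence ${\sf A}=0$.

(iii) {\it An in-out state and a nonzero hedgehog cannot both be ground states.} If they were, we would have $|\vec b(r)|=|g(r)|$. A regular nonzero solution of the $l=1$ equation vanishes linearly at the origin. This forces $\vec b(0)=0$, and the $l=0$ equation then gives $\vec b=O(r^2)$, a contradiction.

Statement (ii) shows that planar domain walls, coplanar vortex lines and helices are never even metastable in an isotropic trap. It also sharpens the comparison in Ref.~\cite{leblanc}: wherever the in-out state lies above the hedgehog, it is unstable.

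\subsection{Isotropic trap: A third state}

We next show that $E_S$ and $E_H$ cross for all sufficiently large $N$, and then apply (iii) at the crossing. Both energies, as well as $\min F$, are continuous in $\lambda$, since the density profile is.

Consider first the profiles (\ref{eq:thr}), with unit prefactors. The substitution $r=\sin(\theta/2)$ turns $Mr^2dr$ into $\frac18\sin^2\theta\,d\theta$. This is the polar measure on a three-sphere, whose lowest nonzero Laplace eigenvalue is 3. Since $w\ge(1-r^2)^{3/2}$, an in-out unit field of zero moment obeys
\be
\cE[\vv]\ge4\int M\,|\partial_\theta\vv|^2\ge12\int M=3\pi^2 .
\ee
This exceeds $\cE_0=16\pi/3$. The comparison survives small relative changes of $w$ and $M$, since these produce small relative changes in both the energy and the variance of $\vv$. We can therefore fix $\lambda_1$ slightly above $\lambda_c$ such that, by Sec.~\ref{sec:large}, $E_H<E_S\le0$ at $\lambda_1$ for all large $N$.

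Let $\lambda_H$ be the largest coupling in $[\lambda_c,\lambda_1]$ at which $E_H=0$, and let $Q_0$ be the form $Q$ for $\vm=0$. At $\lambda_H$, this form is nonnegative for $l\ge1$ and has an $l=1$ zero mode, with radial profile $g$. Within a fixed radius $r_0$ we have $c|r^2-R^2|\le|A_2|\le C|r^2-R^2|$. A trial function supported in $r<R/2$ then shows that $R^2\le C\epsilon$. With the normalization $\int_{r<2R}g^2=1$, the vanishing energy of the zero mode gives
\be
\int_{r<r_0}r^2g^2\le CR^2\le C\epsilon .\label{eq:loc}
\ee

Now use $\eta g$ as an $l=0$ trial function, where $\eta(r)$ falls linearly from 1 to 0 between $\epsilon^{1/4}$ and $2\epsilon^{1/4}$. The zero mode equation and Eq.~(\ref{eq:loc}) yield
\begin{gather}
Q_0[\eta g]=\epsilon^2\!\int ng^2\Big(\eta'^2-\frac{2\eta^2}{r^2}\Big)\le C\epsilon^2-c\epsilon,\\
\Big(\int n\eta g\Big)^2\le C\epsilon\int_{r<2\epsilon^{1/4}}r^{-2}\le C\epsilon^{5/4}.
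\end{gather}
We cancel this moment by a weak opposite magnetization in a fixed shell of the surrounding paramagnet, which costs $O(\epsilon^{5/4})$. The total remains negative for small $\epsilon$, so $E_S<0=E_H$ at $\lambda_H$.

At this coupling the best in-out state is in fact the exact ground state. Its form $Q$ is nonnegative on allowed radial functions, by the perturbation used in Sec.~\ref{sec:test}. For $l\ge1$ we have $Q\ge Q_0\ge0$, because $U'\ge A_2$.

Between $\lambda_H$ and $\lambda_1$ there must be a coupling at which $E_S=E_H<0$. By (iii), neither state can be a ground state there. By continuity, {\it for all sufficiently large $N$ there is an open interval of couplings in which}
\be
\min F<\min(E_S,E_H).
\ee
In this interval the ground state is noncoplanar, by (ii), and its individual shells carry a net moment, by (i). A direct transition between the two candidate states, which a comparison of their energies would suggest, is thus preempted.

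\subsection{Anisotropic trap: Distorted hedgehog}

The distorted hedgehogs of Ref.~\cite{leblanc} all satisfy $\vm(-\br)=-\vm(\br)$. We call any texture with this property odd, and we bound $\cE$ from below on the entire class.

Since $w$ is a positive superposition of step functions, it is enough to take $w=1$ for $r<a$ and $w=0$ outside, so that $\cE_0=8\pi a$. We undo the rescaling by setting $z'=\kappa z$. Then
\be
\cE=\frac{\alpha_\perp}{\kappa}\int d^3\br'\,|\nabla'\vv|^2,
\ee
taken over a spheroid with semiaxes $a,a,\kappa a$. On each sphere of radius $r'$ inside the spheroid, an odd unit field has $\langle|\nabla'\vv|^2\rangle\ge2/r'^2$. For a cigar-shaped trap, the inscribed ball alone gives
\be
\cE_{\rm odd}\ge\kappa\,\alpha_z\cE_0\qquad(\kappa\ge1).\label{eq:lowc}
\ee

For $\kappa<1$, the spheres with $\kappa a<r'<a$ meet the spheroid in equatorial bands. On such a band, each azimuthal mode $e^{ik\varphi}$ with $k\ne0$ has angular energy at least equal to its squared norm. The $k=0$ mode is an odd function $g(u)$ of $u=\cos\theta$. It obeys the same bound, as follows on integrating
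\begin{align}
(1-u^2)g'^2-2g^2&=(1-u^2)(g'-g/u)^2\nonumber\\
&\quad+\left[(1-u^2)g^2/u\right]'.
\end{align}
The mean of $|\nabla'\vv|^2$ over a band is therefore at least $1/r'^2$. Adding the integral of $1/r'^2$ over the spheroid to its integral over the inscribed ball, we obtain
\begin{gather}
\cE_{\rm odd}\ge\tfrac12\left[1+s(\kappa)\right]\alpha_\perp\cE_0\qquad(\kappa<1),\label{eq:lowp}\\
s(\kappa)=\int_0^1\!\frac{du}{\sqrt{u^2+\kappa^2(1-u^2)}}=\frac{{\rm arcosh}(1/\kappa)}{\sqrt{1-\kappa^2}} .
\end{gather}

\subsection{Cigar-shaped trap: Twist state}

For a trial state, define $G(r)=\frac12r^2\langle|\nabla\vv|^2\rangle$, so that $\int w|\nabla\vv|^2=8\pi\int wG\,dr$. Suppose that $G-K$ changes sign at most once, from negative to positive, for some constant $K$. Because $w/M$ is nonincreasing,
\be
\int M(G-K)\,dr\le0\ \Rightarrow\ \int w|\nabla\vv|^2\le K\cE_0 .\label{eq:cheb}
\ee

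Let ${\cal M}=\int M$, and let $p(z)={\cal M}^{-1}\int M\,dx\,dy$ be the distribution of the moment along the axis. We choose
\be
\vv=(\cos\phi,\sin\phi,0),\qquad\phi(z)=2\pi\int_0^zp\,dz'.\label{eq:twist}
\ee
The moment is spread uniformly over $-\pi<\phi<\pi$, so the constraint holds exactly. The function $G=2\pi^2r\int_0^rp^2dz$ is increasing, and
\be
8\pi\int MG\,dr=4\pi^2{\cal M}\int p^3dz .
\ee

Since $M$ is nonincreasing, $M/{\cal M}$ is an average of normalized uniform balls, with some probability distribution of radii $a$. We denote this average by an overline. Then $p=\overline{p_a}$, with $p_a=(3/4a)(1-z^2/a^2)$ for $|z|<a$. Convexity of the cube gives
\be
\int p^3dz\le\frac{27}{70}\,\overline{a^{-2}},\qquad 8\pi\int M\,dr=6{\cal M}\,\overline{a^{-2}} .
\ee
Equation (\ref{eq:cheb}) thus applies with $K=9\pi^2/35$, and
\be
\cE_{\rm twist}\le\frac{9\pi^2}{35}\,\alpha_z\cE_0 .\label{eq:upc}
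\ee
Comparing with Eq.~(\ref{eq:lowc}), we find that {\it the twist lies below every odd texture when $\kappa>9\pi^2/35$.} The ratio of the two energies grows at least linearly with $\kappa$.

\subsection{Pancake-shaped trap: Skyrmion state}

In a flattened trap we use the Belavin-Polyakov skyrmion \cite{bp}, extended uniformly along $z$:
\be
\vv=(\sin\Theta\cos\varphi,\sin\Theta\sin\varphi,\cos\Theta),\quad\tan^2\frac\Theta2=\beta\rho^2 .
\ee
The constraint $\int M\cos\Theta=0$ fixes $\beta$. The energy density is $|\nabla\vv|^2=8\beta/(1+\beta\rho^2)^2$. Let $\xi=\beta r^2$ and
\be
\tau(\xi)=\int_0^1\frac{du}{1+\xi(1-u^2)}=\frac{{\rm arsinh}\sqrt\xi}{\sqrt{\xi(1+\xi)}},
\ee
which satisfies $2(\xi\tau)'=(1+\tau)/(1+\xi)$. The spherical averages are
\be
\langle\cos\Theta\rangle=2\tau-1,\qquad G=\frac{2\xi(1+\tau)}{1+\xi}.
\ee
Differentiation confirms that
\be
\int_0^a\left[G+\beta r^2\langle\cos\Theta\rangle\right]dr=a\,H(\beta a^2),\label{eq:H}
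\ee
where $H(\xi)=2\xi\tau-\xi/3$.

The integral representation shows that $\xi\tau$ is increasing and concave, so $H$ is concave. We have $H(3)<1.282$, $0<H'(3)<0.012$ and $H'(4)<0$. Hence $H<1.3$ everywhere. We now superpose Eq.~(\ref{eq:H}) over the steps which make up $M$. The term in $\cos\Theta$ drops out by the constraint, leaving $\int M(G-1.3)\,dr\le0$. Also, $(1+\xi)(G-1.3)=0.7\xi+2\xi\tau-1.3$ is increasing. Equation (\ref{eq:cheb}) therefore gives
\be
\cE_{\rm skyrmion}\le1.3\,\alpha_\perp\cE_0 .
\ee
Since $s(\kappa)$ is decreasing and $s(4/9)>1.61$, {\it the skyrmion lies below every odd texture when $\kappa\le4/9$.}

Taken together, these bounds show that an odd texture can be the ground state at large $N$ only if
\be
\frac49<\frac{\omega_\perp}{\omega_z}\le\frac{9\pi^2}{35}.\label{eq:window}
\ee
The bounds on $\cE$ used only (P1). They apply to any equation of state and any stiffness with this property, even if the magnetization jumps at $r=R$.

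The window is narrower close to the transition. For the profiles (\ref{eq:thr}) we have $p=(8/3\pi)(1-z^2)^{3/2}$, which gives $\cE_{\rm twist}/\alpha_z\cE_0=4096/2079<2$. The skyrmion constraint reads $(1+\beta)\ln(1+\beta)-\beta=\beta^2/4$, so that $\beta<4.2$ and
\be
\frac{\cE_{\rm skyrmion}}{\alpha_\perp\cE_0}=2-\frac6\beta\left[(1+\beta)\tau(\beta)-1\right]<1.1 .
\ee
As $s(3/4)>1.2$, odd textures are then excluded outside $3/4<\kappa<2$.

\section{Exact ground state of an elongated cloud}

The state (\ref{eq:twist}) is a trial state. We now prove that its optimized form is the true minimizer. {\it For any profiles obeying {\rm (P2)}, with $M>0$ for $r<R$, there is a finite $\kappa_*$ with the following property. For $\kappa>\kappa_*$, the minimizer of Eq.~(\ref{eq:E}) over all unit fields is unique up to a global spin rotation, and it has the form}
\be
\vv=(\cos\phi,\sin\phi,0),\quad\phi(\rho,-z)=-\phi(\rho,z).\label{eq:exact}
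\ee
This covers every $\lambda>\lambda_c$. We divide $\cE$ by $\alpha_z$, so that $\alpha_z=1$ and $\alpha_\perp=\kappa^2\ge1$, and we write $\cE[g]=\int w|\nabla g|_\alpha^2$ for scalar functions as well. All integrals are over $r<R$.

We need one standard fact \cite{opic}. For a weight comparable to the distance from the surface of a three-dimensional ball,
\be
\Big(\int|g|^3\Big)^{2/3}\le C\int\left(w|\nabla g|^2+g^2\right),\label{eq:sob}
\ee
and sequences on which the right side is bounded have subsequences converging in $L^2$. Both statements hold with $\cE[g]$ in place of the gradient term, uniformly in $\kappa\ge1$.

\subsection{Reduction to an eigenvalue count}

Let $\phi(\rho,z)$ minimize $\cE[\phi]$ among functions odd in $z$ with $\int M\cos\phi=0$. Replacing $\phi$ by $\arccos(\cos\phi)$ for $z>0$, we may assume $0\le\phi\le\pi$ there, and compactness gives a minimizer. It obeys
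\be
-\sum_i\alpha_i\partial_i(w\,\partial_i\phi)=hM\sin\phi,\label{eq:pend}
\ee
with natural boundary conditions and $h=\cE[\phi]/\int M\phi\sin\phi$. Define
\begin{gather}
\Lambda=w|\nabla\phi|^2_\alpha+hM\cos\phi,\\
{\cal L}=-\sum_i\alpha_i\partial_i\,w\,\partial_i-\Lambda,
\end{gather}
and let $q[g]=\cE[g]-\int\Lambda g^2$ be the form of ${\cal L}$. Equation (\ref{eq:pend}) gives
\be
{\cal L}\sin\phi=0,\qquad{\cal L}\cos\phi=-hM.\label{eq:modes}
\ee
Since $\int\Lambda=\cE[\vv]$, any unit field $\vec u$ satisfies
\be
\cE[\vec u]-\cE[\vv]=\sum_jq[u_j].\label{eq:id2}
\ee

Suppose that the third eigenvalue of ${\cal L}$ is positive, and let $g$ satisfy $\int Mg=0$ and $q[g]\le0$. By Eq.~(\ref{eq:modes}), adding multiples of $\cos\phi$ and $\sin\phi$ to $g$ does not change $q[g]$. Thus $q\le0$ on the span of these three functions. This span can have dimension at most two, so $g$ is a combination of $\cos\phi$ and $\sin\phi$, and $q[g]=0$.

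Equation (\ref{eq:id2}) now shows that $\vv$ is a global minimizer. It also shows that every minimizer has the form $\vec a\cos\phi+\vec b\sin\phi$, with $\vec a$ and $\vec b$ constant. Unit length forces these two vectors to be orthonormal. It remains to prove that the third eigenvalue is positive for large $\kappa$.

\subsection{The one-dimensional limit}

Consider any sequence $\kappa\to\infty$. The trial state (\ref{eq:twist}) bounds $\cE[\phi]$ uniformly. Along a subsequence, $\phi$ therefore converges in $L^2$ to a function $\phi_0(z)$ with $\int M\cos\phi_0=0$. This function is continuous, odd and nonconstant, so $\int M\phi_0\sin\phi_0>0$. We may thus also assume that $h$ converges to a finite $h_0$.

Let $w_1(z)$ and $M_1(z)$ be the integrals of $w$ and $M$ over a cross section. Testing Eq.~(\ref{eq:pend}) against functions of $z$ gives
\be
w_1(z)\,\phi_0'(z)=h_0\int_z^RM_1\sin\phi_0\,dz'.\label{eq:1d}
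\ee
By uniqueness for the corresponding differential equation, $0<\phi_0<\pi$ for $0<z<R$.

Set $d=R-|z|$. Property (P2) gives $cd^2\le w_1\le Cd^2$, $|w_1'|\le Cd$ and $M_1\le Cd$. It follows that $|\phi_0'|\le C$ and $|\phi_0''|\le C/d$. Since $w\le Cd$, both $\partial_z(w\phi_0')$ and
\be
\Lambda_0=w\phi_0'^2+h_0M\cos\phi_0
\ee
are bounded in the ball.

On functions of $z$ alone, $q_0[g]=\int(wg'^2-\Lambda_0g^2)$ is a Sturm-Liouville form. It has the zero mode $\sin\phi_0$, with exactly one node. By the oscillation theorem, zero is its second eigenvalue, and its third is positive.

\subsection{Return to finite aspect ratio}

The only remaining danger is that $\Lambda$ concentrates in a small region and binds an extra state. To exclude this, note that $\chi=\phi-\phi_0$ obeys
\be
-\sum_i\alpha_i\partial_i(w\,\partial_i\chi)=hM\sin\phi+\partial_z(w\phi_0'),\label{eq:chi}
\ee
whose right side is bounded uniformly in $\kappa$.

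We first apply the truncation method of Stampacchia \cite{stamp}. For $k\ge0$, let $\chi_k=\max(\chi-k,0)$ and $Y(k)=\int\chi_k$. Then $-Y'$ is the volume in which $\chi>k$. Testing Eq.~(\ref{eq:chi}) against $\chi_k$ gives $\cE[\chi_k]\le CY$, and $|\chi|\le2\pi$ gives $\int\chi_k^2\le CY$. H\"older's inequality and Eq.~(\ref{eq:sob}) yield
\be
Y\le CY^{1/2}(-Y')^{2/3}.
\ee
Hence $(Y^{1/4})'\le-c$ as long as $Y>0$, and $Y$ vanishes beyond $k=CY(0)^{1/4}$. The same argument applies to $-\chi$, so
\be
\delta\equiv\sup|\chi|\le C\Big(\int|\chi|\Big)^{1/4}\to0 .
\ee

Next we test Eq.~(\ref{eq:chi}) against $\chi g^2$, for bounded $g$. The Schwarz inequality gives
\be
\int w|\nabla\chi|_\alpha^2\,g^2\le4\delta^2\cE[g]+C\delta\int g^2 ,
\ee
and truncation extends this to all $g$ of finite energy. Since $\phi_0'$ is bounded and $h\to h_0$, we obtain
\be
\Big|\int(\Lambda-\Lambda_0)g^2\Big|\le o(1)\Big(\cE[g]+\int g^2\Big),\label{eq:form}
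\ee
uniformly in $g$.

Suppose now that the third eigenvalue of ${\cal L}$ were nonpositive along some sequence $\kappa\to\infty$. By Eq.~(\ref{eq:form}), the three lowest normalized eigenfunctions would have bounded $\cE$ along the subsequence chosen above. A further subsequence would converge in $L^2$ to three orthonormal functions of $z$ alone. Lower semicontinuity would give $q_0\le0$ on their span, which contradicts the positivity of the third eigenvalue of $q_0$. This completes the proof.

\section{Conclusions}

We have studied the spin textures of a trapped ferromagnetic Fermi gas without assuming an ansatz. In a sufficiently elongated trap, the ground states converge at large atom number to $m_0\vv$, where $\vv$ is the coplanar twist defined by Eq.~(\ref{eq:pend}). As $\kappa\to\infty$, its spin turns monotonically along the axis through at most one full turn, according to Eq.~(\ref{eq:1d}). It has no core, so a measurement of all three spin components would distinguish it from a hedgehog. Centered hedgehogs are confined to the window (\ref{eq:window}). In an isotropic trap, the in-out state is the exact ground state at the coupling where the hedgehog appears, and a third, noncoplanar state lies below both where their energies cross.

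Several questions remain open. We have not computed $\kappa_*$, nor the width of the interval occupied by the third state. We have also not proved that the hedgehog is the ground state of an isotropic trap well beyond the transition. Such a proof would have to be quite sharp, since for the profiles (\ref{eq:thr}) the skyrmion lies less than 10\% above it. Our results for anisotropic traps are asymptotic in $N$, and they do not decide the case of $10^2$ atoms illustrated in Ref.~\cite{leblanc}. Finally, the functional (\ref{eq:F}) holds the density fixed and neglects decay into molecules. Whether the twist can form within the lifetime of the repulsive gas is a separate, dynamical problem.

\end{document}
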